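\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Tight gaps in the cycle spectrum of 3-connected graphs\\ on a surface or without a clique minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cui and Lo proved that a 3-connected planar graph of circumference at least $k$ has a cycle of length in $[k,2k+3]$, which is best possible for $k\ge5$. We determine how far planarity can be relaxed in terms of surfaces and of clique minors.

The same interval suffices on the projective plane. On the torus and the Klein bottle the optimal interval is $[k,2k+4]$ for every $k\ge4$. On each remaining surface no interval $[k,2k+c]$ with constant $c$ suffices, but $[k,2k+4]$ is again optimal for graphs of large circumference.

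The interval $[k,2k+3]$ also suffices for 3-connected graphs without a $K_5$ minor, except for $k=5$ and $k=9$, where the optimal intervals are $[5,15]$ and $[9,23]$. No interval $[k,2k+c]$ suffices when only a $K_6$ minor is excluded. For 3-connected graphs without a $K_t$ minor, the optimal upper end of the interval is $\Theta(k\log t)$.
\end{abstract}

\section{Introduction}

The lengths of the cycles of a graph $G$ form its \emph{cycle spectrum}. An interval $[a,b]$ is a \emph{gap} if it misses the spectrum although $G$ has a cycle of length at least $a$. For a closed surface $\Sigma$ and an integer $k\ge4$, let $f(\Sigma,k)$ be the least integer such that every 3-connected graph that embeds in $\Sigma$ and has circumference at least $k$ contains a cycle of length in $[k,f(\Sigma,k)]$. No condition is imposed on the embedding. For $t\ge5$, define $f(K_t,k)$ in the same way for the 3-connected graphs without a $K_t$ minor. (The case $k=3$ is the classical problem of bounding the girth.) Graphs are finite and simple, logarithms are to base 2, and a surface of Euler characteristic $\chi$ has \emph{Euler genus} $g=2-\chi$.

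Merker~\cite{Merker} proved that $[k,2k+9]$ is never a gap of a 3-connected cubic planar graph, whereas 2-connected cubic planar graphs can have arbitrarily long gaps. Zamfirescu~\cite{Zam} showed that $2k+9$ cannot be lowered to $2k+2$. For graphs that need not be cubic, Merker made the following conjecture, in which $S^2$ is the sphere.

\begin{conjecture}[Merker~\cite{Merker}]\label{conj}
The difference $f(S^2,k)-2k$ is bounded above by a constant.
\end{conjecture}

Cui and Lo~\cite{CuiLo} confirmed it and found the exact values, namely $f(S^2,4)=10$ and $f(S^2,k)=2k+3$ for $k\ge5$. We know of no extension of their theorem to a larger class of graphs. The proofs in~\cite{Merker,CuiLo} merge adjacent short faces of a plane graph, and so depend on planarity from the first step.

In this paper we replace that step by a decomposition which needs no embedding. Section~\ref{sec:upper} derives from it upper bounds for graphs on surfaces (Theorem~\ref{thm:surface}), without a $K_5$ minor (Theorem~\ref{thm:K5}) and without a $K_t$ minor (Theorem~\ref{thm:Kt}). Section~\ref{sec:lower} supplies the constructions. Together they give the following exact values:
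\begin{gather*}
f(\Sigma,4)=10\text{ and }f(\Sigma,k)=2k+3\text{ for }k\ge5,\text{ if }\chi(\Sigma)>0;\\
f(\Sigma,k)=2k+4\text{ for }k\ge4,\text{ if }\chi(\Sigma)=0;\\
f(K_5,4)=10,\quad f(K_5,5)=15,\quad f(K_5,9)=23,\quad f(K_5,k)=2k+3\text{ for all other }k.
\end{gather*}
On a surface of Euler genus $g\ge3$, the optimal bound is still $2k+4$ for the graphs of circumference greater than $6(g-2)k^3$. Some such restriction is needed, since $f(\Sigma,k)\ge\frac{29}{14}k-O(1)$ on these surfaces. We also show that $f(K_6,k)\ge\frac52k-5$. Finally, as $k$ and $t$ (respectively, $k$ and $g$) tend to infinity,
\begin{gather*}
(\tfrac43-o(1))\,k\log t\le f(K_t,k)\le(2+o(1))\,k\log t,\\
(\tfrac23-o(1))\,k\log g\le f(\Sigma,k)\le(1+o(1))\,k\log g.
\end{gather*}
We do not determine these two leading constants. Lowering either upper constant would asymptotically improve the Moore bound on the girth of 3-connected cubic graphs. We also do not claim that the threshold $6(g-2)k^3$ is optimal. The results do decide exactly for which surfaces and which excluded cliques Conjecture~\ref{conj} remains true.

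\begin{proposition}
The difference $f(\Sigma,k)-2k$ is bounded above if and only if $\Sigma$ is the sphere, the projective plane, the torus or the Klein bottle. For $t\ge5$, the difference $f(K_t,k)-2k$ is bounded above if and only if $t=5$.
\end{proposition}

\section{Upper bound results}\label{sec:upper}

Throughout this section $k\ge4$, $h:=\lceil k/2\rceil$, and $G$ is a 3-connected graph of circumference at least $k$. Let $\ell$ be the least cycle length of $G$ that is at least $k$. All the bounds on $\ell$ in our theorems are at least $2k$, so \emph{we assume that $\ell>2k$}. A cycle is \emph{short} if its length is less than $k$, and \emph{long} otherwise. This distinction, and the plan of averaging over the long faces by Euler's formula, are due to Merker~\cite{Merker} and were refined by Cui and Lo~\cite{CuiLo}. Our first lemma takes the place of their merging of faces. We write $d_B$ for distance in a subgraph $B$.

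\begin{lemma}\label{lem:clusters}
The graph $G$ is a union of edge-disjoint subgraphs, called \emph{clusters}, such that
\begin{enumerate}[label=\emph{\textbf{(\Alph*)}}]
\item each cluster is either a single edge (a \emph{link}) or $2$-connected (a \emph{thick} cluster);
\item a cycle is short if and only if it lies in a cluster;
\item $d_B(u,v)\le h-1\le(k-1)/2$ for any two vertices $u,v$ of a cluster $B$;
\item if $n\ge1$, $v_0=v_n$, the vertices $v_{i-1}\ne v_i$ lie in a cluster $B_i$ for $1\le i\le n$, and $B_i\ne B_{i+1}$ for $1\le i<n$, then $\sum_i d_{B_i}(v_{i-1},v_i)\ge\ell$;
\item two clusters share at most one vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Call two edges equivalent if they are equal or lie on a common short cycle. If two short cycles share an edge, their union is 2-connected and has fewer than $2k$ vertices. Any two of its edges then lie on a cycle, which is short because $\ell>2k$. So we have an equivalence relation, and we let the clusters be the subgraphs formed by its classes. Every short cycle lies in a cluster. In a cluster with more than one edge, any two edges, and hence any two vertices, lie on a short cycle of that cluster. This gives (A) and (C).

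Suppose that a cluster $B$ contains a long cycle, and let $C$ be a shortest one. By (C), two vertices at distance $k$ along $C$ are closer than that in $B$. Hence $B$ has a path that meets $C$ only in its ends and is shorter than both arcs of $C$ between them. With these arcs it forms two cycles shorter than $C$. Both are short, so $C$ has length less than $2k$. This contradiction proves (B).

For (D), concatenate shortest paths from $v_{i-1}$ to $v_i$ in $B_i$. The resulting walk returns to its start and never uses an edge twice in succession, so some subwalk is a cycle. This cycle is not part of just one of the paths. It therefore has edges in two clusters and is long by (B). Finally, (E) follows from (C) and the case $n=2$ of (D).
\end{proof}

By (E) we may write $d(u,v)$ for the distance between two vertices in their common cluster, if they have one.

We shall apply Euler's formula to $G$ and also to certain minors of $G$. Let $H$ be a graph with $V(H)\subseteq V(G)$ and no isolated vertices, in which the ends of each edge $uv$ lie in a common cluster. Give $uv$ the \emph{weight} $d(u,v)$. The edges belonging to one cluster, if there are any, form a \emph{piece} of $H$, which is called a link or thick according to that cluster. We call $H$ a \emph{pattern} if its thick pieces are 2-connected.

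A \emph{terminal} of $H$ is a vertex lying in at least two pieces. Let $a(K)$ be the number of terminals in a piece $K$, and $p(v)$ the number of pieces containing a terminal $v$. Let $I(H)$ be the bipartite incidence graph of pieces and terminals, and put $\mu(H):=|E(I(H))|-|V(I(H))|$. Thus
\begin{equation}\label{eq:mu}
2\mu(H)=\sum_K(a(K)-2)+\sum_v(p(v)-2).
\end{equation}
A cycle of $H$ is \emph{mixed} if it does not lie in one piece. Such a cycle exists if and only if $I(H)$ has a cycle. By (C) and (D), a mixed cycle contains at least five terminals.

The graph $G$ is itself a pattern, with more than one piece. By 3-connectivity, each thick cluster has at least three terminals, both ends of each link are terminals, and a vertex in no thick cluster lies in at least three links.

A \emph{theta} is the union of three internally disjoint paths with the same two ends. Part (i) of the next lemma is standard (compare~\cite{WM}).

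\begin{lemma}\label{lem:tree}
Let $K$ be a $2$-connected graph with nonnegative edge weights in which every cycle has weight at most $q$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item Any three vertices lie on a cycle, or are internal vertices of the three different paths of a theta.
\item Any $a\ge4$ vertices lie in a tree of weight at most $(a-2)q/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following form of Menger's theorem: a vertex outside a 2-connected subgraph of $K$ lies on an \emph{ear}, that is, a path meeting the subgraph exactly in its two ends. For (i), take a cycle through two of the vertices and, if necessary, an ear through the third. Either we obtain the theta, or one of the two arcs between the ends of the ear can be discarded to leave the required cycle.

Any two vertices lie on a cycle, and so are joined by a path of weight at most $q/2$. It thus suffices to prove (ii) for four vertices $u_1,\dots,u_4$, and we may assume that no cycle contains them all. We find two connected subgraphs $T_x,T_y$, each containing all four, of total weight at most $2q$.

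Suppose that $u_1,u_2,u_3$ lie on a cycle. Take an ear $P$ through $u_4$, with ends $x,y$. Both arcs of the cycle between $x$ and $y$ contain some $u_i$ internally. One arc $Z_1$ contains exactly one internally, and the other arc $Z_2$ contains the remaining two. For $z\in\{x,y\}$, let $T_z$ consist of $Z_2$ and the subpaths of $P$ and $Z_1$ from $z$ to their internal vertices $u_i$. The total weight of $T_x$ and $T_y$ equals that of the cycles $P\cup Z_2$ and $Z_1\cup Z_2$.

Now suppose that no three of the vertices lie on a cycle. Take a theta with ends $x,y$ and paths $P_1,P_2,P_3$, where $u_i$ is internal to $P_i$. It does not contain $u_4$, so there is an ear $P$ through $u_4$, with ends $v,v'$. If $v$ and $v'$ were internal to different paths, say to $P_1$ and $P_2$ with $u_1\in vP_1y$, then $P\cup vP_1y\cup P_3\cup xP_2v'$ would be a cycle through $u_1,u_3,u_4$. So we may assume that $v,v'\in P_1$. Let $P_4$ arise from $P_1$ by replacing $vP_1v'$ with $P$, and put $T_z:=\bigcup_{i=1}^4zP_iu_i$ for $z\in\{x,y\}$. The total weight of $T_x$ and $T_y$ is at most that of the cycles $P_1\cup P_2$ and $P_3\cup P_4$.
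\end{proof}

We come to the main counting lemma. Given $q\ge k-1$, a \emph{flaw} of a pattern is any of the following: a thick piece with exactly two terminals; a thick piece containing a cycle of weight greater than $q$; a vertex that lies in exactly two pieces, both of them links.

\begin{lemma}\label{lem:euler}
Let $q\ge k-1$, and let $H$ be a connected pattern with $\varphi$ flaws in which every piece has at least two terminals. If $H$ embeds in a surface of Euler genus $g$ and $\mu=\mu(H)$, then
\[
\ell\,(\mu+2-g)\le(2q+6)\mu+(q+2)\varphi .
\]
If moreover $\varphi<3(2-g)$, then $\ell\le5h$.
\end{lemma}
\begin{proof}
In each piece $K$ we choose a connected subgraph $K^*$ containing its terminals. If $K$ is a link or a flaw, take any minimal tree containing them. Otherwise apply Lemma~\ref{lem:tree} to the terminals. This gives a cycle or a theta if $a(K)=3$, and a tree of weight at most $(a(K)-2)q/2$, which we take to be minimal, if $a(K)\ge4$. Write $\beta$ for the dimension of the cycle space.

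The union $H^*$ of the graphs $K^*$ is connected, has minimum degree at least two, and satisfies $|E(H^*)|-|V(H^*)|=\mu+\sum_K\beta(K^*)$. Embed it cellularly in a surface of Euler genus at most $g$. There are at least $\mu+2-g+\sum_K\beta(K^*)$ facial walks. Together they traverse each edge twice, and none uses an edge twice in succession.

A facial walk is \emph{inner} if it lies in one piece. Cut every other facial walk into \emph{segments}, its maximal subwalks within one piece. A segment with ends $u\ne v$ has \emph{cost} $d(u,v)$. A segment whose ends coincide is a \emph{loop} and has cost zero. For a piece $K$, let $\iota(K)$, $\lambda(K)$ and $s(K)$ count its inner walks, loops and segments (including loops), and let $w(K)$ be the total cost of its segments. Put
\[
e(K):=\beta(K^*)-\iota(K)-\lambda(K)/2\qquad\text{and}\qquad e:=\sum_Ke(K).
\]
Call a facial walk \emph{good} if it is not inner and has at most one loop. There are at least $\mu+2-g+e$ good walks. Each has total cost at least $\ell$, by (D) applied to its segments other than the loop, starting just after the loop if there is one.

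We claim that $e(K)\ge0$ for every piece $K$, and that every thick piece $K$ satisfies
\begin{equation}\label{eq:piece}
s(K)\le3(a(K)-2)+6e(K),\qquad w(K)\le q\,(a(K)-2)+2(k-1)e(K),
\end{equation}
where the right-hand sides are to be increased by $2$ and $q$, respectively, if $K$ is a flaw. While proving this we omit the argument $K$ from $a,s,w,\iota,\lambda$.

If $K^*$ is a tree, then $\iota=\lambda=e(K)=0$. All its leaves are terminals, so the degrees of the terminals sum to at most $2a-2$, whence $s\le2a-2$. For a flaw this gives both bounds, since each segment costs at most $q/2$. For any other thick piece we have $a\ge4$, so $s\le3(a-2)$, and $w$ is at most twice the weight of $K^*$.

Let $K^*$ be a cycle or a theta. Its three terminals have degree two in $K^*$, so the six edge ends of $K^*$ at the terminals are traversed twelve times in all. Every segment accounts for at least two of these traversals. A loop or an inner walk contains a cycle, and so accounts for at least four in a theta and at least six in a cycle. Also, at least two segment ends occur at each terminal, so $s\ge3$. Put $s':=s-\lambda$.
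\begin{itemize}
\item In a theta, $s'+2\lambda+2\iota\le6$. Hence $\lambda+2\iota\le3$, so that $\iota\le1$, $e(K)\ge\frac12$ and $s'\le2+4e(K)$.
\item In a cycle, $s'+3\lambda+3\iota\le6$, and hence $2\lambda+3\iota\le3$. If $\iota=0$, then again $e(K)\ge\frac12$ and $s'\le2+4e(K)$.
\item In a cycle with $\iota=1$, we have $\lambda=e(K)=0$ and $s=3$. The segments use each edge at most once, so $w\le q$.
\end{itemize}
In the first two cases $s\le6\le3+6e(K)$ and $w\le s'(k-1)/2\le q+2(k-1)e(K)$. This proves the claim.

Let $b(v)$ be the number of links at a terminal $v$. Then $b(v)$ is at most $3(p(v)-2)$ plus the number of thick pieces at $v$, with an extra $2$ if $v$ is a flaw. Also $a(K)\le3(a(K)-2)$ for a thick piece $K$, with an extra $2$ if $K$ is a flaw. By~\eqref{eq:mu}, the total cost of the segments in links is therefore
\begin{equation}\label{eq:links}
\sum_vb(v)\le6\mu+2\varphi .
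\end{equation}
Adding the costs in~\eqref{eq:piece} and using $\sum_K(a(K)-2)\le2\mu$, we obtain
\[
\ell\,(\mu+2-g+e)\le(2q+6)\mu+(q+2)\varphi+2(k-1)e .
\]
The first assertion follows, because $e\ge0$ and $\ell>2(k-1)$.

For a good walk $F$, let $\sigma(F)$ be the number of its segments in thick pieces plus the number of times it passes directly from a link to a link. Then $F$ has at most $\sigma(F)$ segments of either kind, so its cost is at most $\sigma(F)h$. If $\ell>5h$, it follows that $\sigma(F)\ge6$ for every good walk. At a terminal $v$, the facial walks pass from a link to a link at most $3(p(v)-2)$ times, or twice if $v$ is a flaw. With~\eqref{eq:mu} and~\eqref{eq:piece} this yields $6(\mu+2-g+e)\le6\mu+6e+2\varphi$, that is, $\varphi\ge3(2-g)$.
\end{proof}

The bounds for surfaces now follow quickly.

\begin{theorem}\label{thm:surface}
Let $k\ge4$, and let $G$ be a $3$-connected graph of circumference at least $k$ that embeds in a surface of Euler genus $g$. If $g\le1$, then $G$ has a cycle of length in $[k,\min\{2k+3,5\lceil k/2\rceil\}]$. If $g\ge2$ and the circumference exceeds $6(g-2)k^3$, then $G$ has a cycle of length in $[k,2k+4]$.
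\end{theorem}
\begin{proof}
With $q=k-1$ the pattern $G$ has no flaws. Writing $\mu=\mu(G)$, we get from Lemma~\ref{lem:euler} that
\[
\ell\,(\mu+2-g)\le(2k+4)\mu .
\]
If $g\le1$, this gives $\ell<2k+4$, and the same lemma gives $\ell\le5h$.

Let $g\ge2$ and suppose that $\ell\ge2k+5$. Then $\mu\le(2k+5)(g-2)\le4k(g-2)$. A longest cycle of $G$ is mixed. Cut it into maximal paths within clusters. By~\eqref{eq:links}, at most $3\mu$ of these are links. Since $\sum a(B)\le6\mu$, where the sum is over the thick clusters $B$, at most $3\mu$ lie in thick clusters. Dirac~\cite{Dirac} proved that a 2-connected graph with a path of length $m$ has a cycle of length at least $\sqrt{2m}$. Thus a path in a thick cluster has length at most $(k-1)^2/2$. The circumference is therefore at most $3\mu k^2/2\le6(g-2)k^3$, a contradiction.
\end{proof}

To treat graphs without a $K_5$ minor we need to control distances across certain 3-cuts. Put $q_5=q_6=6$, $q_9=9$, and $q_k=k-1$ for all other $k$.

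\begin{lemma}\label{lem:twin}
Let $S=\{u_1,u_2,u_3\}$, and let $X,Y$ be two components of $G-S$ that contain no terminal of $G$. Then $X\cup Y\cup S$ lies in one thick cluster, and $d(u_1,u_2)+d(u_2,u_3)+d(u_3,u_1)\le q_k$.
\end{lemma}
\begin{proof}
Every vertex of $S$ has neighbors in both $X$ and $Y$. The edges incident with $X$ all lie in one thick cluster $B$, and by (E) so do those incident with $Y$. Let $\Delta$ denote the sum of the three distances. If a cycle of $B$ contains $S$, then $\Delta\le k-1$. So assume that none does.

Let $\{i,j,l\}=\{1,2,3\}$. The edges incident with $X$ contain no path from $u_i$ to $u_l$ through $u_j$, as it could be closed up through $Y$. By Menger's theorem, one vertex $x_j\in X$ separates $u_j$ from $\{u_i,u_l\}$ in the graph formed by these edges. Since $\{x_j,u_j\}$ is not a cut of $G$, the vertex $x_j$ is the only neighbor of $u_j$ in $X$.

If $x_i=x_j$, then $X=\{x_i\}$, as otherwise $\{x_i,u_l\}$ is a cut. If $x_1,x_2,x_3$ are distinct, then $G[X]$ has a path from $x_i$ to $x_l$ through $x_j$. Indeed, otherwise a vertex $z$ separates $x_j$ from $\{x_i,x_l\}$ in $G[X]$, and $\{z,u_j\}$ is a cut of $G$. Let $\delta_X$ be the sum of the three distances between $x_1,x_2,x_3$ in $G[X]$. Then $\delta_X=0$ or $\delta_X\ge3$. In both cases $G[X]$ contains three paths, one for each pair of indices, of total length at least $2\delta_X$.

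The same holds for $Y$. Put $\delta:=\min\{\delta_X,\delta_Y\}$. Joining corresponding paths through $S$ gives three cycles of $B$ of total length at least $12+4\delta$. Hence
\[
k-1\ge4+\lceil4\delta/3\rceil\qquad\text{and}\qquad\Delta\le6+\delta .
\]
If $\delta\ge4$, then $\Delta\le k-1$. If $\delta=3$, then $k\ge9$ and $\Delta\le9$. If $\delta=0$, then $k\ge5$ and $\Delta\le6$. In each case $\Delta\le q_k$.
\end{proof}

We use Wagner's theorem~\cite{Wagner} in the following form (see~\cite{KM}): a 3-connected graph without a $K_5$ minor is planar, or is the triangle-free 8-vertex Wagner graph $V_8$, or has three vertices whose removal leaves at least three components.

\begin{theorem}\label{thm:K5}
Let $k\ge4$. Every $3$-connected graph $G$ of circumference at least $k$ without a $K_5$ minor has a cycle of length in $[k,\min\{2q_k+5,5\lceil k/2\rceil\}]$. In particular, it has a cycle of length in $[k,2k+3]$ unless $k\in\{5,9\}$.
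\end{theorem}
\begin{proof}
We look for a planar pattern with at most three flaws, where $q=q_k$.

A \emph{frame} is a pair $(W,R)$ with the following properties. The set $W\subseteq V(G)$ has at least four vertices, and $R$ is empty or is the neighborhood of a component of $G-W$. Every component $X$ of $G-W$ has exactly three neighbors, has the same neighborhood $N(X)$ as some other component, and contains no terminal of $G$ unless $N(X)=R$.

The \emph{torso} $G_W$ arises from $G[W]$ by completing each $N(X)$ to a triangle. It is 3-connected, since any cut of $G_W$ is a cut of $G$. It is a minor of $G$, since each triangle can be obtained by contracting two components. Let $P$ be the union of the links with both ends in $W$ and the graphs $G_W[V(B)\cap W]$, over all thick clusters $B$ with at least three vertices in $W$. The latter graphs are 2-connected, because every excursion of a path of $B$ outside $W$ can be replaced by an edge of $G_W$. So $P$ is a pattern, \emph{the pattern of the frame}. It has two further properties.
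\begin{enumerate}[label=(\roman*)]
\item Every cluster meeting $W\setminus R$ gives a piece of $P$, and every edge of $G_W$ with an end outside $R$ lies in $P$. In particular, $P$ is a connected spanning subgraph of $G_W$.
\item In a piece of $P$ with no edge inside $R$, every cycle has weight at most $q_k$.
\end{enumerate}
For (i), let $u\in W\setminus R$ lie in a cluster $B$. Either all neighbors of $u$ in $B$ lie in $W$, or one lies in a component $X$ with $N(X)\ne R$. In the latter case $B$ is thick and contains $N(X)$, by Lemma~\ref{lem:twin}. Either way $B$ gives a piece, and these pieces contain all edges of $G_W$ at $u$. For (ii), a triangle on a set $N(X)\ne R$ is covered by Lemma~\ref{lem:twin}. Any other cycle of the piece has at most two edges in each set $N(X)$. Its edges outside $G$ can therefore be rerouted through distinct components of $G-W$. This gives a cycle of the cluster whose length is at least the original weight.

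Among the frames whose pattern has a mixed cycle, choose $(W,R)$ with $|W|$ minimum. This is possible because $(V(G),\emptyset)$ is one. We claim that $G_W$ is planar. It is not $V_8$, for having no triangle it would then equal $G$, while $\ell>8$. So if the claim fails, there is a set $S$ of three vertices such that $G_W-S$ has at least three components. As $R$ is a clique of $G_W$, two of these components, with vertex sets $D_1$ and $D_2$, avoid $R$. For $i=1,2$ the pair $(D_i\cup S,S)$ is a smaller frame, so its pattern $P_i$ has no mixed cycle.

Let $J_i$ be the incidence graph between the pieces of $P_i$ and the vertices that are terminals of $P_i$ or lie in $S$. Then $J_i$ is a tree. By (i) and the 3-connectivity of the torso, links have degree two in $J_i$, thick pieces have degree at least three, and so does every vertex of $D_i$ that lies in no thick piece. Hence all leaves of $J_i$ lie in $S$, and some node has degree at least three. So $J_i$ is a subdivided $K_{1,3}$ whose set of leaves is $S$. Every piece other than the center is a link with an end in $D_i$. Each leg has at most one link, since a vertex between two of them would have degree two in the torso.

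Suppose that $P_1$ has a link, on the leg ending at $u\in S$, and take $u'\in S\setminus\{u\}$. For $i=1,2$, the path from $u$ to $u'$ in $J_i$ yields a walk in $G$ of length at most $(h-1)+2$. The two walks form a closed walk of length at most $k+3\le2k$ that uses the link exactly once. So the link lies on a short cycle, contrary to (B).

Thus $P_1$, and likewise $P_2$, consists of a single thick piece. By (i), $D_1\cup D_2$ contains no terminal of $G$. It follows that $(W\setminus(D_1\cup D_2),R)$ is a frame. The only cluster that loses vertices still contains $S$, so the pattern of this frame has the same incidence graph as $P$, and hence a mixed cycle. This contradicts minimality and proves that $G_W$ is planar.

Starting from $P$, repeatedly delete a piece that has at most one terminal, together with any vertices left isolated. Mixed cycles survive. We arrive at a connected planar pattern $H$ whose pieces all have at least two terminals. Each component of $P-E(H)$ contains exactly one vertex of $H$. We now assign distinct vertices of $R$ to the flaws of $H$.

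To each flaw containing an edge inside $R$, assign the tail of such an edge in a fixed cyclic orientation of $R$. By (ii), any other flaw is a thick piece with two terminals or a vertex between two links. Let $U$ be the set of nonterminal vertices of that piece, or the set consisting of that vertex. Let $\widehat U$ be the union of the components of $P-E(H)$ meeting $U$. Then $\widehat U$ has just two neighbors in $P$. Since $H$ has at least five terminals, these two vertices separate $\widehat U$ from some other vertex in $P$. They do not do so in $G_W$, so $\widehat U$ contains a vertex of $R$ by (i). Assign this vertex to the flaw. The sets $\widehat U$ are pairwise disjoint, and each avoids all thick pieces of $H$ other than its own flaw. Hence the assigned vertices are distinct, and $H$ has at most three flaws.

Lemma~\ref{lem:euler} with $g=0$ and $\mu=\mu(H)$ now gives $\ell\le5h$ and
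\[
\ell\,(\mu+2)\le(2q_k+6)\mu+3(q_k+2)<(2q_k+6)(\mu+2).
\]
So $\ell\le2q_k+5$. For the last assertion, note that $2q_k+5=2k+3$ for $k\notin\{5,6,9\}$, and $5h=2k+3$ for $k=6$.
\end{proof}

For larger excluded cliques we contract trees grown from randomly chosen roots. This method was used by K\"uhn and Osthus~\cite{KO}, improving on Diestel and Rempel~\cite{DR}, to find clique minors in graphs of large girth. Here $G$ may have many short cycles, and we discount them by means of the cycle space.

\begin{theorem}\label{thm:Kt}
There is a constant $C$ such that, for all $k\ge4$ and $t\ge5$, every $3$-connected graph $G$ of circumference at least $k$ without a $K_t$ minor has a cycle of length in
\[
\bigl[\,k,\ \lceil k/2\rceil\,(4\log t+6\log\log t+C)\,\bigr].
\]
\end{theorem}
\begin{proof}
We may assume that $4(r+1)h\le\ell<4(r+2)h$ for an integer $r\ge1$. Put $\mu=\mu(G)$, and obtain a multigraph $Q$ from $I(G)$ by suppressing the nodes of degree two. Then $Q$ has minimum degree at least three, and so has at most $2\mu$ nodes. Each node is a thick cluster or a vertex of $G$, every vertex of $G$ belongs to a node, and each edge of $Q$ involves at most one link. By (C) and (D), $Q$ has girth at least $\ell/h>2r$. Every ball of radius $r$ in $Q$ therefore has at least $2^r$ nodes.

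Select each node independently with probability $2^{-r}r\ln2$, and then add all nodes at distance more than $r$ from the selected ones. The expected number of nodes obtained is at most $2\mu(r+1)2^{-r}$. Fix an outcome with no more than this number, and take a vertex of $G$ from each of its nodes. Every vertex of $G$ is within distance $\rho:=(r+1)h-1$ of the resulting set $Z$. So $G$ has a spanning forest of $|Z|$ trees, rooted at $Z$, of depth at most $\rho$.

Let $G_0$ consist of this forest and one edge between each pair of trees that are adjacent in $G$. Contracting the trees in $G_0$ gives a simple connected minor $M$ of $G$ with $|Z|$ vertices. Every edge outside $G_0$ forms, with edges of $G_0$, a cycle of length at most $4\rho+2<\ell$. That cycle is short, so it lies in a cluster. Hence the cycle spaces of $G_0$ and of the clusters $B$ span that of $G$, and
\[
\beta(M)=\beta(G_0)\ge\beta(G)-\sum_B\beta(B)=\mu+1 .
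\]
Consequently $|E(M)|/|V(M)|\ge2^{r-1}/(r+1)$. By the theorem of Kostochka~\cite{Kos} and Thomason~\cite{Tho}, this ratio is $O(t\sqrt{\log t})$ for graphs without a $K_t$ minor. Thus $r\le\log t+\frac32\log\log t+O(1)$, as required.
\end{proof}

A graph of Euler genus at most $g$ has no $K_t$ minor for $t>\sqrt{6g}+4$. So Theorem~\ref{thm:Kt} also gives $f(\Sigma,k)\le(1+o(1))k\log g$ as $k,g\to\infty$.

\section{Lower bound results}\label{sec:lower}

The planar examples of~\cite{Merker,Zam,CuiLo} give the lower bounds $10$ for $k=4$ and $2k+3$ for $k\ge5$. They settle the projective plane, and also the graphs without a $K_5$ minor when $k\notin\{5,9\}$. For the other bounds we follow those papers in replacing the vertices of a cubic graph by fragments, but we also use nonplanar fragments.

A \emph{fragment} is a graph $F$ with three distinguished vertices, its \emph{poles}, such that joining a new vertex to the poles gives a 3-connected graph $F^+$. It has \emph{arms} $x_1,x_2,x_3$ if the distance between its $i$th and $j$th poles is at least $x_i+x_j$ for all $i\ne j$. Let $T$ be a 3-connected cubic graph. Replace each vertex by a fragment of circumference less than $k$, attaching its three edges to the three poles. The resulting graph $G$ is 3-connected. Give each edge of $T$ a weight equal to one plus the two arms at its ends. A cycle of $G$ of length at least $k$ projects to a cycle of $T$, and its length is at least the weight of that cycle.

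To \emph{stretch} a pole of degree two in $F$, replace it in $F^+$ by a triangle, whose vertex adjacent to the added vertex becomes the new pole. This adds two vertices, increases the corresponding arm by one, and can be repeated. We start from three fragments:
\begin{itemize}
\item the triangle, with arms $\frac12,\frac12,\frac12$;
\item the diamond $K_4-e$, whose poles are its two vertices of degree two and one other vertex, with arms $1,1,0$;
\item $K_{2,3}$, whose poles are its vertices of degree two, with arms $1,1,1$.
\end{itemize}
For stretched triangles and diamonds $F^+$ is planar, so inserting them preserves embeddability in any surface. Let $\Theta_m$ be $K_{2,3}$ with each pole stretched $m-1$ times. Its arms are $m,m,m$. It consists of two hubs and three branches of $2m-1$ vertices each, and a cycle meets at most two branches. So its circumference is at most $4m$. Like $K_{3,3}$, the graph $\Theta_m^+$ embeds in both the torus and the projective plane. Inserting $\Theta_m$ thus costs one handle or one crosscap, as we choose.

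We begin with the torus and the Klein bottle. For $n\ge k$, let $T$ consist of $2n$ cycles $\mathbb Z_{2n}\times\{j\}$, $0\le j<2n$, called rows, and the vertical edges $(i,j)(i,j+1)$ with $i+j$ even. Here $(i,2n)$ means $(i,0)$ on the torus and $(-i,0)$ on the Klein bottle. This hexagonal tiling is cubic, 3-connected and of girth six. By stretching one pole of a triangle ($k$ even) or of a diamond ($k$ odd), we obtain a fragment with $k-1$ vertices and arms
\[
\tfrac{k-3}2,\ \tfrac12,\ \tfrac12\qquad\text{or}\qquad\tfrac{k-3}2,\ 1,\ 0 .
\]
Insert it at every vertex, with the first arm on the vertical edge and the second arm pointing forward along the row. Vertical edges then have weight $k-2$ and row edges weight $2$. A row has weight $4n\ge2k+4$. Any other cycle has at least two vertical edges and at least four further edges, so its weight is at least $2(k-2)+8=2k+4$. The circumference grows with $n$, and toroidal graphs embed in every surface of Euler genus at least three. Hence the bound $2k+4$ in Theorem~\ref{thm:surface} is optimal for every $k\ge4$ and every surface with $g\ge2$.

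Next let $\Sigma$ have Euler genus at least three, let $k\ge88$, and put $n=\lfloor(k-4)/84\rfloor$. Take for $T$ the Heawood graph, which is toroidal and has girth six. Fix a vertex $v$. Each vertex at distance one or two from $v$ has one edge leading toward $v$ and two leading away, and each remaining vertex other than $v$ has all three leading toward $v$. Replace $v$ by $\Theta_{21n}$. Replace the other vertices by triangles, stretching their poles the following numbers of times.
\begin{center}
\begin{tabular}{c|ccc}
distance from $v$&1&2&3\\\hline
each pole leading toward $v$&$8n$&$12n$&$14n$\\
each pole leading away from $v$&$17n$&$15n$&--
\end{tabular}
\end{center}
Every fragment has circumference at most $84n+3<k$, and every edge of $T$ has weight at least $29n$. The graph embeds in the torus with one further handle or crosscap, and hence in $\Sigma$. Therefore $f(\Sigma,k)\ge174n=\frac{29}{14}k-O(1)$.

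Now let $k\ge5$ and $m=\lfloor(k-1)/4\rfloor$, and insert $\Theta_m$ at every vertex of a base graph $T$ of girth $\gamma$. Every cycle of length at least $k$ then has length at least
\begin{equation}\label{eq:girth}
(2m+1)\gamma\ge(k/2-1)\gamma .
\end{equation}
If $T$ is the dodecahedron, then $G$ is a subgraph of a graph obtained by gluing planar graphs and copies of $K_5$ along triangles. (Each copy of $K_5$ is on the hubs and poles of a fragment.) So $G$ has no $K_6$ minor, and $f(K_6,k)\ge\frac52k-5$. For $k=5$ the fragment is $K_{2,3}$, which stays planar when its poles are joined by a triangle. In that case $G$ has no $K_5$ minor, and $f(K_5,5)\ge15$.

If $T$ has $n$ vertices, it embeds in an orientable surface of Euler genus at most $n/2+1$. Adding a handle for each fragment, we see that $G$ embeds in every surface of Euler genus at least $3n$. In particular, $G$ has no $K_t$ minor if $t$ is large and $n\le t^2/20$. By a theorem of Weiss~\cite{Weiss} on the sextet graphs of Biggs and Hoare~\cite{BH}, there are 3-connected cubic graphs with at most $n$ vertices and girth at least $(\frac43-o(1))\log n$. With~\eqref{eq:girth} they give the two logarithmic lower bounds stated in the introduction. (For $k=4$ one uses $T$ itself.) Base graphs of girth $(2-o(1))\log n$, the value allowed by the Moore bound, would match our upper bounds.

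It remains to show that $f(K_5,9)\ge23$. Let $F_1$ consist of two disjoint triangles $x_1x_2x_3$ and $y_1y_2y_3$ and three poles, the $i$th adjacent to $x_i$ and $y_i$. It has circumference eight, and its poles are at pairwise distance three. Let $F_2$ be the diamond with both poles of degree two stretched once. It has eight vertices and arms $2,2,0$. Take for $T$ a large Goldberg polyhedron, that is, a cubic plane graph with icosahedral symmetry whose faces are hexagons and twelve pentagons lying far apart. Its nonfacial cycles have length at least nine.

For each pentagon $v_1v_2v_3v_4v_5$, insert $F_2$ at $v_1$, $v_2$ and $v_4$, with the two long arms on the pentagon. In the hexagon containing $v_1v_2$, choose a vertex at distance two from the pentagon and insert $F_2$ there, with the long arms on that hexagon. Insert $F_1$ at all other vertices. Counting one connecting edge per fragment, a passage through $F_1$ contributes $4$ to the weight of a cycle. A passage through $F_2$ contributes $5$ if it uses both long arms, and $3$ otherwise. Thus each pentagon has weight $23$, each hexagon has weight $23$ or $24$, and every other cycle has weight at least $27$. Finally, joining the poles of $F_1$ by a triangle gives two prisms glued along that triangle. So $G$ is a subgraph of a graph obtained by gluing planar graphs along triangles, and has no $K_5$ minor.

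\end{document}
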